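\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{On the optimal density of exponential frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The density needed by a weighted exponential frame whose bounds have ratio at most $\kappa$ is determined exactly, in the worst case over all spectra in $\R^d$. For every $d\ge1$ and $\kappa>1$ it is $\big(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\big)^2$ times the critical density. Thus the upper bound given by Batson--Spielman--Srivastava sparsification cannot be improved for exponentials, for any value of $\kappa$. The same constant is shown to be optimal for Marcinkiewicz--Zygmund inequalities for trigonometric polynomials with arbitrary frequencies.
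\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exponential frames}

Let $S\subseteq\R^d$ be a set of finite positive measure, called the spectrum. Write $e(y)=e^{2\pi iy}$ and $\widehat f(\lambda)=\int_S f(t)e(-\lambda\cdot t)\,dt$. A countable set $\Lambda\subseteq\R^d$ with weights $w_\lambda>0$ is a \emph{weighted exponential frame} for $S$, with bounds $0<A\le B$, if
\begin{equation}\label{eq:frame}
A\|f\|_2^2\le\sum_{\lambda\in\Lambda}w_\lambda|\widehat f(\lambda)|^2\le B\|f\|_2^2\qquad\text{for all }f\in L^2(S).
\end{equation}
The ratio $B/A$ measures how stably $\widehat f$ is recovered from its samples. The number of samples is measured by the lower Beurling density
\[
D^-(\Lambda)=\liminf_{T\to\infty}\ \inf_{x\in\R^d}\frac{\#\big(\Lambda\cap(x+[0,T)^d)\big)}{T^d},
\]
which is at least the \emph{critical density} $|S|$. Following Huang \cite{Huang}, for $\kappa>1$ let $\Dc_S(\kappa)$ be the infimum of $D^-(\Lambda)$ over all weighted exponential frames for $S$ with $B/A\le\kappa$. We address the problem of finding the least oversampling factor that suffices for every spectrum, that is, the supremum of $\Dc_S(\kappa)/|S|$.

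\subsection{Statement of the principal result}

Define
\[
\rho(\kappa)=\left(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\right)^2 .
\]
This function is a decreasing involution of $(1,\infty)$.

\begin{theorem}\label{thm:main}
Let $d\ge1$.
\begin{enumerate}[i.]
\item For every $\kappa>1$,
\[
\sup_S\frac{\Dc_S(\kappa)}{|S|}=\rho(\kappa),
\]
where $S$ runs over the subsets of $\R^d$ of finite positive measure.
\item There are sets $S_n\subseteq\R^d$, each a finite union of cubes with rational vertices, such that $\Dc_{S_n}(\kappa)/|S_n|\to\rho(\kappa)$ for every $\kappa>1$.
\end{enumerate}
\end{theorem}

The upper bound in Theorem \ref{thm:main} is known, see \eqref{eq:Huang}. The new assertion is the matching lower bound. Its consequences at the two ends of the range of $\kappa$ are as follows.

\begin{corollary}\label{cor:ends}
\begin{enumerate}[i.]
\item Let $\delta>0$ and $1<\kappa<\rho(1+\delta)$. There is a finite union of cubes $S$ for which every weighted exponential frame with $D^-(\Lambda)\le(1+\delta)|S|$ has $B/A>\kappa$. Here $\rho(1+\delta)\sim16/\delta^2$ as $\delta\to0$.
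\item For frames with bounds $1\pm\epsilon$, $0<\epsilon<1$, the worst-case oversampling factor is $(1+\sqrt{1-\epsilon^2})^2/\epsilon^2$. It is asymptotic to $4/\epsilon^2$ as $\epsilon\to0$.
\end{enumerate}
\end{corollary}

\subsection{Statement of the result for trigonometric polynomials}

For a finite set $\Phi\subseteq\Z^d$ let $N_\Phi(\kappa)$ be the least $N$ for which there are nodes $x_1,\dots,x_N\in[0,1)^d$ and weights $w_i>0$ satisfying the Marcinkiewicz--Zygmund inequality
\begin{equation}\label{eq:MZ}
\sum_{k\in\Phi}|a_k|^2\le\sum_{i=1}^Nw_i\Big|\sum_{k\in\Phi}a_ke(k\cdot x_i)\Big|^2\le\kappa\sum_{k\in\Phi}|a_k|^2\qquad\text{for all }a\in\C^\Phi .
\end{equation}

\begin{theorem}\label{thm:trig}
For all $\Phi$ and $\kappa>1$ one has $N_\Phi(\kappa)\le\lceil\rho(\kappa)\,\#\Phi\rceil$. There are finite sets $\Phi_n\subseteq\Z^d$ with $\#\Phi_n\to\infty$ such that $N_{\Phi_n}(\kappa)/\#\Phi_n\to\rho(\kappa)$ for every $\kappa>1$.
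\end{theorem}

Again only the second assertion is new.

\subsection{Conventions}

\begin{enumerate}[$\bullet$]
\item The constants implied by $\ll$ and $O(\cdot)$ depend only on $d$ and $\kappa$, unless stated otherwise.
\item Cubes and boxes are parallel to the axes and half-open.
\item For an operator $R$, the symbols $\|R\|$, $\|R\|_1$ and $\|R\|_2$ denote its operator, trace and Hilbert--Schmidt norms. Inequalities between Hermitian operators refer to their quadratic forms. Scalars are identified with multiples of the identity.
\end{enumerate}

\subsection{Outline of the paper}

Earlier work and the ideas of the proof are described in \S\,\ref{sec:discussion}. In \S\,\ref{sec:spectra} we construct the sets $S_n$ and deduce both theorems from four propositions. These are proved in \S\,\ref{sec:gram}, \S\,\ref{sec:equation} and \S\,\ref{sec:comparison}.

\section{Discussion}\label{sec:discussion}

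\subsection{Background}

The inequality $D^-(\Lambda)\ge|S|$ goes back to Landau \cite{Landau}. Nitzan, Olevskii and Ulanovskii \cite{NOU} used the solution of the Kadison--Singer problem to show that every subset of $\R$ of finite measure has an exponential frame.

The best density bounds come from the theorem of Batson, Spielman and Srivastava \cite[Theorem 3.1]{BSS}; see \cite{BSU} for the complex case. It states that if $r>1$ and finitely many vectors $v_i\in\C^m$ satisfy $\sum v_iv_i^*=1$, then there are weights $s_i\ge0$, at most $\lceil rm\rceil$ of them nonzero, with
\begin{equation}\label{eq:BSS}
1\le\sum_is_iv_iv_i^*\le\rho(r).
\end{equation}
Bownik and van Velthoven \cite{BvV} used this to construct frames of density arbitrarily close to critical for compact spectra. Huang \cite[Theorem 1.5]{Huang} proved that for all $d\ge1$ and $\kappa>1$
\begin{equation}\label{eq:Huang}
\max\Big\{1,\frac{4\kappa}{(\kappa-1)^2}\Big\}\le\sup_S\frac{\Dc_S(\kappa)}{|S|}\le\rho(\kappa).
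\end{equation}
The two sides of \eqref{eq:Huang} differ by a factor tending to $4$ as $\kappa\to1$. The left side gives nothing beyond the critical density once $\kappa\ge3+2\sqrt2$.

For large $\kappa$ the problem is a quantitative form of the existence problem for exponential Riesz bases. Kozma, Nitzan and Olevskii \cite{KNO} found a subset of $\R$ with no such basis. Wan \cite{Wan} and Ortega-Cerd\`a \cite{OC} proved that discs and triangles have none. For a ball $S$ in dimension $d\ge2$, Huang \cite[Theorem 1.3]{Huang} obtained
\[
\Dc_S(\kappa)/|S|-1\ge\exp(-75d^2\sqrt\kappa).
\]
To our knowledge, this was the best lower bound for the worst-case excess density as $\kappa\to\infty$. By Theorem \ref{thm:main}, that excess is asymptotic to $4/\sqrt\kappa$.

\subsection{Discussion of results}

\subsubsection{{\bf Relation to random matrices}}

The number $\rho(r)$ is the ratio of the endpoints of the Marchenko--Pastur law \cite{MP} with aspect ratio $r$. Theorem \ref{thm:main} says that on the spectra $S_n$ no choice of nodes and weights is asymptotically better conditioned than a Gaussian matrix of the same shape. It is thus a bound of Alon--Boppana type. For lower bounds of this type in the sparsification of graphs, see \cite{ST}.

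\subsubsection{{\bf Individual spectra}}

The sets $S_n$ become more complicated as $n$ grows. We do not know whether the supremum in Theorem \ref{thm:main} is attained. Our method does not determine $\Dc_S(\kappa)$ for a given simple set such as the disc.

\subsection{On the proofs of the main results}

\subsubsection{{\bf Separation of scales}}

The difficulty is that $\Lambda$ and $w$ are chosen after $S$, and may be adapted to it. We build $S_n$ from $n$ sparse pseudorandom layers, each on a much finer scale than the previous ones. Translating a spectrum conjugates its Gram matrix by a diagonal unitary matrix, a fact also exploited in \cite{KNO,Wan,OC,Huang}. A very small translation hardly affects the earlier layers, while it equidistributes the new one. As a result, the effect of adding a layer is determined by its pair correlations, \emph{uniformly} in $\Lambda$ and $w$.

A further piece of $S_n$, of small measure, contains a translate of every configuration of a given size. The upper frame bound on this piece excludes lattice-like resonances in $\Lambda$.

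\subsubsection{{\bf A self-consistent equation}}

It follows that the eigenvalues of the Gram matrix of any frame for $S_n$ are described by a nonlinear equation. This equation has the form of the deterministic equivalent for a random matrix with independent columns \cite{HLN,WCDS}. Its coefficients depend on the frame, since the nodes may cluster and their density may vary on many scales. We do not solve it. Instead we use the parallel sum of Anderson and Duffin \cite{AD} to show that, whatever the coefficients, the solution is at least as spread out as the Marchenko--Pastur law.

\section{The extremal spectra: Proof of Theorems \ref{thm:main} and \ref{thm:trig}}\label{sec:spectra}

\subsection{Construction}

Let $n$ be a large integer, and put
\[
L=n^2,\qquad Q=[0,L)^d,\qquad p=\frac1{nL^d}.
\]

\begin{lemma}\label{lem:U}
There are an integer $H\ge1$ and a finite union $U\subseteq[0,4L]^d$ of cubes with rational vertices, with $|U|\le1/n$, having the following property. If $t_1,\dots,t_{L^d}$ lie in a cube of side $3L$, then $\bigcup_i(t_i+[0,1/H)^d)$ is contained in a translate of $U$.
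\end{lemma}

\begin{proof}
Let $O$ be an open dense subset of $(0,4L)^d$ with $|O|\le1/n$. Let $O_r$ be the set of points at distance more than $1/r$ from its complement. If $t_i\in[0,3L]^d$, the sets $O-t_i$ are open and dense in $(0,L)^d$, so they have a common point. Hence every tuple $(t_i)$ has a translate in some $O_r$. This condition on the tuple is open, so by compactness one $r$ serves for all tuples. Take $H>3r\sqrt d$, and let $U$ be the union of the cubes of the grid $H^{-1}\Z^d$ that meet $O_{2r}$. Then $U\subseteq O$, and $U$ has the stated property.
\end{proof}

\begin{lemma}\label{lem:E}
If $1/\ell$ is a sufficiently large integer, there is a union $E\subseteq Q$ of cells $\ell(c+[0,1)^d)$, $c\in\Z^d$, such that the numbers $\eps_c=\one_E(\ell c)-p\one_Q(\ell c)$ satisfy
\begin{equation}\label{eq:pseudo}
\ell^d\Big|\sum_{c\in J}\eps_c\Big|\le\ell^{1/3},\qquad
\ell^d\Big|\sum_{c\in J}\eps_c\eps_{c+h}\Big|\le\ell^{1/3}
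\end{equation}
for every box $J\subseteq\Z^d$ and every $h\in\Z^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Select the cells of $Q$ independently with probability $p$. For fixed $h\ne0$, the products $\eps_c\eps_{c+h}$ split into two families, each consisting of independent centred variables bounded by $1$. By Hoeffding's inequality, each condition in \eqref{eq:pseudo} fails with probability at most $4\exp(-\ell^{-1/3}/(8L^d))$. The number of distinct conditions is polynomial in $1/\ell$.
\end{proof}

Put $T_0=nH$. For $j=1,\dots,n$ in turn, make the following choices.
\begin{enumerate}[$\bullet$]
\item Choose $\ell_j\le1/T_{j-1}$, the reciprocal of an integer, small in terms of all earlier choices.
\item Choose a set $E_j$ as in Lemma \ref{lem:E} with $\ell=\ell_j$.
\item Choose a common multiple $T_j$ of $T_{j-1}$ and $1/\ell_j$, large and sufficiently divisible in terms of all earlier choices.
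\end{enumerate}
Define
\[
S=S_n=U\cup E_1\cup\dots\cup E_n,\qquad T=T_n .
\]

We make the words ``small'' and ``large'' precise as follows. An error at stage $j$ is called \emph{negligible} if it is $O(\vartheta)$, where $\vartheta$ depends only on the data of the construction, and can be made arbitrarily small by the choice of $\ell_j$ followed by that of $T_j$. Finitely many such bounds $\vartheta$ occur below, and we choose the parameters so that each is at most $n^{-4}$. In particular $S_n$ depends neither on $\kappa$ nor on any frame.

By \eqref{eq:pseudo} we have $|E_j|=1/n$, and $|E_i\cap E_j|=p|E_i|$ for $i<j$, up to negligible errors. Therefore
\begin{equation}\label{eq:overlap}
\int\Big|\one_S-\sum_{j=1}^n\one_{E_j}\Big|\ll\frac1n,\qquad |S|=1+O(1/n).
\end{equation}

\subsection{General setting}\label{sec:setting}

Let $(\Lambda,w)$ be a frame for $S_n$ with $B=1$ and $A=1/\kappa$. Put $X=\Lambda\cap[0,T)^d$ and $N=\#X$. We assume throughout that
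\begin{equation}\label{eq:N}
N\le\rho(\kappa)T^d .
\end{equation}
Write $\|R\|_{(1)}=T^{-d}\|R\|_1$ and $\|R\|_{(2)}=T^{-d/2}\|R\|_2$. For matrices acting on $\C^X$, \eqref{eq:N} gives $\|R\|_{(1)}\ll\|R\|_{(2)}\ll\|R\|$.

For $t,\tau\in\R^d$ and bounded measurable $E\subseteq\R^d$ define
\[
\chi(t)=\big(\sqrt{w_\lambda}\,e(\lambda\cdot t)\big)_{\lambda\in X},\qquad
D_\tau=\operatorname{diag}\big(e(\lambda\cdot\tau)\big)_{\lambda\in X},\qquad
G_E=\int_E\chi(t)\chi(t)^*\,dt .
\]
Thus $\chi(t+\tau)=D_\tau\chi(t)$, and $G_E$ is a Gram matrix of weighted exponentials in $L^2(E)$.

For $0\le j\le n$ let $\Ic_j$ be the partition of $[0,T)^d$ into cubes of side $T_j$. A matrix on $\C^X$ has \emph{level} $j$ if it is block diagonal with respect to $\Ic_j$. A function $F(x,t)$ on $[0,T)^d\times\R^d$ has level $j$ if it is constant in $x$ on each $I\in\Ic_j$, and we then write $F(I,t)$ for its value. The symbol $\E$ denotes the average over $(x,t)\in[0,T)^d\times Q$.

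For $I\in\Ic_j$ let $\chi_I(t)$ be $\chi(t)$ with the coordinates outside $I$ set to zero, and let $v_I(t)=|I|^{-1/2}\chi_I(t)$. The $j$th \emph{symbol} of a matrix $R$ is the function of level $j$ given by
\[
\sigma_j[R](I,t)=v_I(t)^*R\,v_I(t).
\]
If $R$ has level $i\le j$, then $\sigma_j[R]$ is the average of $\sigma_i[R]$ over $x$ in the cubes of $\Ic_j$. In the other direction, to a function $F$ of level $0$ we attach the matrix
\[
\Gamma(F)=\sum_{I\in\Ic_0}L^{-d}\int_QF(I,t)\,\chi_I(t)\chi_I(t)^*\,dt ,
\]
which has level $0$. Both $\sigma_j$ and $\Gamma$ preserve positivity. If $R$ has level $0$ and $F$ has level $j$, then
\begin{equation}\label{eq:duality}
T^{-d}\tr\big(R\,\Gamma(F)\big)=\E\big[F\sigma_0[R]\big]=\E\big[F\sigma_j[R]\big].
\end{equation}
For functions $F_1,\dots,F_n$ we write $\overline F=\frac1n\sum_jF_j$.

\subsection{Statement of results: eigenvalues of the Gram matrix}

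The first proposition is a form of Landau's eigenvalue count.

\begin{proposition}[Eigenvalues of a frame]\label{prop:landau}
There is a measure $\nu^0$ on $[1/\kappa,1]$, of mass $1+O(1/n)$, such that for $s\ge1$
\[
T^{-d}\tr\big(G_S(G_S+s)^{-1}\big)=\int\frac y{y+s}\,d\nu^0(y)+O(1/n).
\]
\end{proposition}

\begin{proposition}[The self-consistent equation]\label{prop:equation}
There are functions $m_j(x,t;z)$ of level $j$, $1\le j\le n$, continuous in $t$, of the form
\[
m_j(x,t;z)=\int\frac{d\nu_{j,x,t}(y)}{y-z},\qquad z\in\C\setminus[0,\infty),
\]
with probability measures $\nu_{j,x,t}$ on $[0,\infty)$, which satisfy
\begin{equation}\label{eq:dyson}
\frac1{m_j}=-z+\sigma_j[W(z)],\qquad W(z)=\big(1+\Gamma(\overline m)\big)^{-1}.
\end{equation}
Moreover $W(z)=\int\frac z{z-y}\,d\Sigma(y)$, where $\Sigma$ is a measure on $[0,\infty)$ whose values are positive semidefinite matrices of level $0$ and whose total mass is the identity. Let $\nu$ be the mean of $\nu_{j,x,t}$ over $j$, $x$ and $t\in Q$. Then
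\begin{equation}\label{eq:traceW}
T^{-d}\tr\big(1-W(z)\big)=\int\frac y{y-z}\,d\nu(y),
\end{equation}
and $T^{-d}\tr\Sigma=\nu$ on $(0,\infty)$.
\end{proposition}

\begin{proposition}[Comparison]\label{prop:comparison}
There is $s_0=s_0(d)\ge1$ such that for $s\ge s_0$
\[
T^{-d}\tr\big(G_S(G_S+s)^{-1}\big)=\int\frac y{y+s}\,d\nu(y)+O(n^{-1/2}).
\]
\end{proposition}

\begin{proposition}[Spread of the solution]\label{prop:spread}
Let $0<a<a'<b'<b$. Suppose that $\nu([a',b'])\to1$ along a sequence of frames as above with $n\to\infty$. Then $\liminf N/T^d\ge\rho(b/a)$ along this sequence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:landau}--\ref{prop:spread}]
By \eqref{eq:Huang} and \eqref{eq:overlap}, it is enough to show that $\liminf\Dc_{S_n}(\kappa)\ge\rho(\kappa)$. Suppose not. Then there is $r<\rho(\kappa)$ such that, for infinitely many $n$, some frame for $S_n$ with $B/A\le\kappa$ has at most $rT^d$ points in some cube of side $T$. Translating $\Lambda$ and rescaling the weights, we arrive at the setting of \S\,\ref{sec:setting} with $N\le rT^d$.

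Pass to a subsequence along which $\nu$ and $\nu^0$ converge vaguely. Both measures have mass $1+o(1)$, so Propositions \ref{prop:landau} and \ref{prop:comparison} give
\[
\int\frac{d\nu(y)}{y+s}-\int\frac{d\nu^0(y)}{y+s}\longrightarrow0\qquad(s\ge s_0).
\]
The two limits therefore have the same Stieltjes transform, and so they coincide. The limit of $\nu^0$ is a probability measure on $[1/\kappa,1]$. Hence $\nu([a',b'])\to1$ whenever $0<a'<1/\kappa$ and $b'>1$. Proposition \ref{prop:spread} now gives $r\ge\rho(b/a)$ for all $0<a<1/\kappa$ and $b>1$. Letting $a\to1/\kappa$ and $b\to1$, we obtain the contradiction $r\ge\rho(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trig}]
A sufficiently fine uniform grid of nodes satisfies \eqref{eq:MZ} with $\kappa=1$. The upper bound follows by applying \eqref{eq:BSS} to it with $r=\rho(\kappa)$.

For the lower bound, dilate $S_n$ by a large integer so that it takes the form $S_n'=\Phi_n+[0,1)^d$, with $\Phi_n\subseteq\Z^d$ and $\#\Phi_n\ge n$. Dilations preserve $\Dc_S(\kappa)/|S|$. For $f\in L^2(S_n')$, Parseval's identity gives
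\[
\sum_{h\in\Z^d}|\widehat f(h-x_i)|^2=\int_{[0,1)^d}\Big|\sum_{k\in\Phi_n}f(k+u)e(k\cdot x_i)\Big|^2du .
\]
So $N$ nodes satisfying \eqref{eq:MZ} yield a periodic frame for $S'_n$ of density at most $N$ and ratio at most $\kappa$. Hence $N_{\Phi_n}(\kappa)/\#\Phi_n\ge\Dc_{S_n}(\kappa)/|S_n|$, and Theorem \ref{thm:main}(ii.) applies.
\end{proof}

\section{Analysis of Gram matrices: Proof of Proposition \ref{prop:landau}}\label{sec:gram}

\subsection{Some auxiliary results}

Write $\mu=\sum_{\lambda\in\Lambda}w_\lambda\delta_\lambda$, and let $R_I$ be the diagonal block of $R$ indexed by $X\cap I$. We use the elementary Sobolev inequality on a cube $J$ of side $r$:
\begin{equation}\label{eq:sobolev}
|J|\sup_J|F|^2\ll\sum_{\alpha\in\{0,1\}^d}r^{2|\alpha|}\int_J|\partial^\alpha F|^2 .
\end{equation}

\begin{lemma}\label{lem:bounds}
The following hold, with implied constants depending only on $d$.
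\begin{enumerate}[i.]
\item If $E$ lies in a translate of $S$, then $\|G_E\|\le1$. If $E$ lies in a cube of side $4L$, then $\|G_E\|\ll L^d$.
\item For every cube $J$ of side at least $H$ one has $\mu(J)\ll|J|$. In particular $|v_I(t)|\ll1$.
\item If $I\in\Ic_j$ and $\Tc$ is a finite subset of a translate of $T_j^{-1}\Z^d$, then
\[
\Big\|\sum_{t\in\Tc}v_I(t)v_I(t)^*\Big\|\ll\big\|G_{\Tc+[0,1/T_j)^d}\big\| .
\]
\item One has $\|\Gamma(F)\|\ll\sup|F|$, $\|\Gamma(F)\|_{(1)}\ll\E|F|$ and $|\sigma_j[R]|\ll\|R\|$. Moreover
\[
L^{-d}\int_Q\big|\sigma_j[R](I,t)\big|\,dt\ll\frac{\|R_I\|_1}{|I|},\qquad\text{and hence}\qquad\E\big|\sigma_j[R]\big|\ll\|R\|_{(1)} .
\]
\item If $R$ has level $i$, then $\|D_\tau^*RD_\tau-R\|\ll T_i|\tau|\,\|R\|$. In particular $\sigma_j[R]$ is Lipschitz in $t$ with constant $O(T_i\|R\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i.) The dual form of the upper frame bound is $\|G_S\|\le1$, and $G_{E+\tau}=D_\tau G_ED_\tau^*$. If $E$ lies in a cube $J$ of side $4L$, integrate $\one_{S+\tau}$ over $\tau\in J-[0,4L]^d$. The result equals $|S|$ on $J$, so $|S|\,G_E\le(8L)^d$.

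(ii.) It suffices to treat cubes $J$ of side $H$. The set $U$ contains a cube of side $1/(4H)$. Apply the upper frame bound to its indicator function, modulated by the centre of $J$. The Fourier transform of this function has modulus $\gg H^{-d}$ on $J$.

(iii.) We follow Gallagher's proof of the large sieve \cite{Gallagher}. Fix $x_I\in I$ and $a\in\C^X$, and put $F(t)=e(-x_I\cdot t)\,a^*\chi_I(t)$. The derivative $\partial^\alpha F$ has the same form, with $a$ replaced by a vector of norm $O(T_j^{|\alpha|}|a|)$. Apply \eqref{eq:sobolev} on the disjoint cubes $t+[0,1/T_j)^d$, $t\in\Tc$, and sum.

(iv.) The first bound follows from $\|G_Q\|\ll L^d$ and the Cauchy--Schwarz inequality. The next two follow from (ii.). The integral bound follows from $\|G_Q\|\ll L^d$ and Cauchy--Schwarz when $R_I$ has rank one, and in general from the singular value decomposition. Finally, $\sum_I\|R_I\|_1\le\|R\|_1$.

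(v.) On each block of level $i$, the matrix $D_\tau$ is within $O(T_i|\tau|)$ of a unimodular scalar. Also $\sigma_j[R](x,t+\tau)=\sigma_j[D_\tau^*RD_\tau](x,t)$.
\end{proof}

\subsection{The eigenvalue count}

\begin{proof}[Proof of Proposition \ref{prop:landau}]
Let $J=[0,T)^d$, and define $C:L^2(S)\to\ell^2(\Lambda)$ by $Cf=(\sqrt{w_\lambda}\,\widehat f(-\lambda))_\lambda$. Applying \eqref{eq:frame} to the conjugate of $f$ gives $1/\kappa\le C^*C\le1$. So $\Gc=CC^*$ has spectrum in $\{0\}\cup[1/\kappa,1]$. If $P$ is the coordinate projection onto $\C^X$, then $G_S=P\Gc P$. For $Y\subseteq[1/\kappa,1]$ put $\nu^0(Y)=T^{-d}\tr(P\one_Y(\Gc))$.

Define $\Theta$ on $L^2(S)$ by $\langle\Theta f,f\rangle=\int_J|\widehat f(-x)|^2dx$, so that $0\le\Theta\le1$, and put $\Delta=PC-C\Theta$. We estimate the rows of $\Delta$ using $(1-\Theta)^2\le1-\Theta$ for $\lambda\in J$ and $\Theta^2\le\Theta$ for $\lambda\notin J$. With Lemma \ref{lem:bounds}(ii.) this gives
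\[
\|\Delta\|_2^2\le\int|\widehat{\one_S}(y)|^2\mu\big(J\triangle(J+y)\big)\,dy\ll T^d\int|\widehat{\one_S}(y)|^2\min\Big(1,\frac{|y|+H}T\Big)dy .
\]
Since $T$ is chosen after $S$, the quantity $T^{-d/2}\|\Delta\|_2$ is negligible. Similarly,
\[
T^{-d}\tr\Theta^2=T^{-d}\int|\widehat{\one_S}(y)|^2\,|J\cap(J+y)|\,dy
\]
equals $|S|$ up to a negligible error.

From $P^2=P$ we get $PC=C\Theta^2+\Delta\Theta+P\Delta$. The mass of $\nu^0$ is therefore
\[
T^{-d}\tr\big((C^*C)^{-1}C^*PC\big)=T^{-d}\tr\Theta^2+O\big(T^{-d}\|\Delta\|_2(\|\Theta\|_2+\sqrt N)\big)=1+O(1/n).
\]
Next, $P\Gc-\Gc P=\Delta C^*-C\Delta^*$, so $\|P\Gc(1-P)\|_2\le2\|\Delta\|_2$. On $\C^X$ we have
\[
P(\Gc+s)^{-1}P-(G_S+s)^{-1}=-(G_S+s)^{-1}P\Gc(1-P)(\Gc+s)^{-1}P,
\]
and the right side has trace norm at most $2s^{-2}\sqrt N\|\Delta\|_2$. As $y/(y+s)=1-s/(y+s)$ vanishes at $y=0$, the proposition follows.
\end{proof}

\section{The self-consistent equation: Proof of Propositions \ref{prop:equation} and \ref{prop:spread}}\label{sec:equation}

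\subsection{Existence and regularity of the solution}

\begin{proof}[Proof of Proposition \ref{prop:equation}]
We use the standard iteration, as in \cite{HLN,WCDS}. Let $\mathcal S$ be the class of Stieltjes transforms of probability measures on $[0,\infty)$. A function $f$ holomorphic on $\C\setminus[0,\infty)$ lies in $\mathcal S$ if and only if $\Im f\ge0$ on the upper half-plane, $f\ge0$ on the negative axis, and $sf(-s)\to1$ as $s\to\infty$. Such a function also has $\Im(zf(z))\ge0$ for $\Im z>0$.

Suppose that all $m_j(x,t;\cdot)$ lie in $\mathcal S\cup\{0\}$. For $\Im z>0$ the matrix $z(1+\Gamma(\overline m))$ has imaginary part at least $\Im z$. Hence $W(z)$ is defined, and $-W(z)/z$ has positive imaginary part. Also $0<W(-s)\le1$ and $W(-s)\to1$ as $s\to\infty$. The criterion, applied to the quadratic forms of $-W(z)/z$, gives the representation $W(z)=\int\frac z{z-y}\,d\Sigma(y)$. In particular $\Im W(z)\le0$ for $\Im z>0$. By the criterion again, $(-z+\sigma_j[W(z)])^{-1}$ lies in $\mathcal S$.

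Iterate this map, starting from $m_j=0$. For $z=-s<0$ the map preserves order, so the iterates increase. After the first step they lie between $1/(s+O(1))$ and $1/s$. By Vitali's theorem they converge on $\C\setminus[0,\infty)$ to functions in $\mathcal S$. By dominated convergence the limits satisfy \eqref{eq:dyson}, which also shows that they are continuous in $t$.

Multiply the first equation in \eqref{eq:dyson} by $m_j$, average over $j,x,t$, and use \eqref{eq:duality}. This gives
\[
1+z\,\E\,\overline m=T^{-d}\tr\big(W(z)\Gamma(\overline m)\big)=T^{-d}\tr\big(1-W(z)\big),
\]
which is \eqref{eq:traceW}. Since $1-W(z)=\int\frac y{y-z}\,d\Sigma(y)$, the last assertion follows by Stieltjes inversion.
\end{proof}

The next lemma, needed in \S\,\ref{sec:comparison}, shows that the solution varies in $t$ only on the scale $L$.

\begin{lemma}\label{lem:variation}
There is $s_0=s_0(d)\ge1$ with the following property. Let $s\ge s_0$ and $F_j(x,t)=m_j(x,t;-s)\one_Q(t)$. Then for all $j$, $x$ and $\tau$
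\[
L^{-d}\int_{\R^d}|F_j(x,t+\tau)-F_j(x,t)|\,dt\ll\frac{|\tau|}L .
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the maximum of the left side over $j$ and $x$, and write $W=W(-s)$. For $I\in\Ic_0$, conjugating $\Gamma(\overline m)_I$ by $D_\tau$ translates the density $\overline F(I,\cdot)$. By Lemma \ref{lem:bounds}(ii.), this changes the block by $O(|I|\beta)$ in trace norm. Since $\|W\|\le1$, the resolvent identity gives $\|(D_\tau^*WD_\tau-W)_I\|_1\ll|I|\beta$. By Lemma \ref{lem:bounds}(iv.),
\[
L^{-d}\int_Q\big|\sigma_j[W](x,t+\tau)-\sigma_j[W](x,t)\big|\,dt\ll\beta
\]
for $j=0$, and then for all $j$ by averaging in $x$. As $m_j=(s+\sigma_j[W])^{-1}$, we obtain $\beta\ll s^{-2}\beta+|\tau|/L$. The constant depends only on $d$, so the claim follows for large $s$.
\end{proof}

\subsection{The spread of the solution}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
In this proof the implied constants may also depend on $a,a',b',b$. Put $\theta=1-\nu([a',b'])$ and $\eta=\theta^{1/3}+1/n$, so that $\eta\to0$.

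\smallskip
\emph{Step 1: the equation near $a$ and $b$.} Let $\tilde y$ be the point of $[a',b']$ nearest to $y$, and define
\[
q_j^-=\int\frac{d\nu_{j,x,t}(y)}{\tilde y-a},\qquad q_j^+=\int\frac{d\nu_{j,x,t}(y)}{b-\tilde y}.
\]
These functions have level $j$ and lie between two positive constants. Define also the matrices of level $0$
\[
W_-=\big(1+\Gamma(\overline{q^-})\big)^{-1},\qquad W_+=\int\frac b{b-\min(y,b')}\,d\Sigma(y).
\]
They satisfy $0<W_-\le1\le W_+$ and $\|W_+\|\ll1$.

Call a matrix \emph{small} if it can be written as $\Delta'+\Delta''$ with
\[
\|\Delta'\|\ll\eta,\qquad\|\Delta''\|\ll1/\eta,\qquad\|\Delta''\|_{(1)}\ll\eta^2 .
\]
The product of a small matrix with a small or bounded matrix has norm $\|\cdot\|_{(1)}\ll\eta$.

The difference $(y-a-i\eta)^{-1}-(\tilde y-a)^{-1}$ is $O(\eta)$ on $[a',b']$ and $O(1/\eta)$ elsewhere. The same holds with $b$ in place of $a$. Since $\theta/\eta\le\eta^2$, it follows that
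\begin{equation}\label{eq:mq}
\frac1n\sum_j\E\Big(\big|m_j(a+i\eta)-q_j^-\big|+\big|m_j(b+i\eta)+q_j^+\big|\Big)\ll\eta .
\end{equation}
By the same splitting and Lemma \ref{lem:bounds}(iv.), the matrices
\[
\Gamma\big(\overline m(a+i\eta)\big)-\Gamma(\overline{q^-}),\qquad\Gamma\big(\overline m(b+i\eta)\big)+\Gamma(\overline{q^+})
\]
are small. So is $W(b+i\eta)-W_+$, because $T^{-d}\tr\Sigma((b',\infty))\le\theta$.

Substituting these approximations in $W(z)(1+\Gamma(\overline m))=1$ at $z=b+i\eta$ gives
\begin{equation}\label{eq:Wplus}
\big\|W_+^{-1}-1+\Gamma(\overline{q^+})\big\|_{(1)}\ll\eta .
\end{equation}
At $z=a+i\eta$ the same identity reads $W(z)(W_-^{-1}+\Delta'+\Delta'')=1$, with $\Delta'$ and $\Delta''$ as above. Thus $W(z)=(1-W(z)\Delta'')(W_-^{-1}+\Delta')^{-1}$. Since $\|W(z)\|\ll1/\eta$, we get $\|W(a+i\eta)-W_-\|_{(1)}\ll\eta$.

Now regard $(j,x,t)$ as uniformly distributed on $\{1,\dots,n\}\times[0,T)^d\times Q$. By \eqref{eq:dyson}, \eqref{eq:mq} and Lemma \ref{lem:bounds}(iv.), we have, in probability,
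\begin{equation}\label{eq:xi}
\sigma_j[W_\pm]=\xi_j^\pm+o(1),\qquad\text{where}\quad\xi_j^-=a+\frac1{q_j^-},\quad\xi_j^+=b-\frac1{q_j^+}.
\end{equation}
By the definition of $q_j^\pm$, both $\xi_j^\pm$ lie in $[a',b']$.

\smallskip
\emph{Step 2: a scalar inequality.} Put $r=\rho(b/a)$, so that $(\sqrt r-1)^2/a=(\sqrt r+1)^2/b$. By the Cauchy--Schwarz inequality,
\[
\frac1{\xi_j^--a}+\frac{(\sqrt r-1)^2}a\ge\frac r{\xi_j^-},\qquad
\frac1{b-\xi_j^+}+\frac r{\xi_j^+}\ge\frac{(\sqrt r+1)^2}b .
\]
Adding the two inequalities yields
\begin{equation}\label{eq:scalar}
q_j^-+q_j^+\ge r\Big(\frac1{\xi_j^-}-\frac1{\xi_j^+}\Big).
\end{equation}

\smallskip
\emph{Step 3: counting dimensions.} We have $W_-^{-1}-W_+^{-1}\ge0$. Put $\gamma=\sqrt\eta$ and
\[
Z=\big(W_-^{-1}-W_+^{-1}+\gamma\big)^{-1}.
\]
This is a positive matrix of level $0$ with $\|Z\|\le1/\gamma$. By \eqref{eq:Wplus} and \eqref{eq:duality},
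\begin{equation}\label{eq:count}
\frac N{T^d}\ge T^{-d}\tr\big(Z(W_-^{-1}-W_+^{-1})\big)=\frac1n\sum_j\E\big[(q_j^-+q_j^+)\,\sigma_j[Z]\big]+O(\sqrt\eta).
\end{equation}
For any vector $v$, completing the square gives the variational formula for the parallel sum:
\[
v^*\big(W_+^{-1}+Z^{-1}\big)^{-1}v=\min_{v_1+v_2=v}\big(v_1^*W_+v_1+v_2^*Zv_2\big).
\]
The matrix on the left is $(W_-^{-1}+\gamma)^{-1}\ge W_-/(1+\gamma)$. Take $v=v_I(t)$, and restrict $v_1,v_2$ to multiples of $v$. If $v\ne0$, which by \eqref{eq:xi} holds with probability $1-o(1)$, we obtain
\[
\frac1{\sigma_j[Z]}\le\frac{1+\gamma}{\sigma_j[W_-]}-\frac1{\sigma_j[W_+]} .
\]
By \eqref{eq:xi} and \eqref{eq:scalar}, the right side is at most $(q_j^-+q_j^+)/r+o(1)$ in probability. As $q_j^\pm\gg1$, the nonnegative integrand in \eqref{eq:count} is at least $r-o(1)$ with probability $1-o(1)$. Hence $\liminf N/T^d\ge r$.
\end{proof}

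\section{Adding the layers: Proof of Proposition \ref{prop:comparison}}\label{sec:comparison}

\subsection{General setting}

Fix $s\ge s_0$, and write $m_j=m_j(\cdot,\cdot;-s)$ and $W=W(-s)$. Then $0<m_j\le1$. By Lemma \ref{lem:bounds}(v.), $m_j$ is Lipschitz in $t$ with constant $O(T_0)$. For $1\le j\le n$ define the matrices of level $j$
\begin{align*}
K_j&=\sum_{I\in\Ic_j}\ \sum_{t\in E_j\cap T_j^{-1}\Z^d}v_I(t)v_I(t)^*,\\
\Gamma_j^\sharp&=L^{-d}\sum_{I\in\Ic_j}\ \sum_{t\in Q\cap T_j^{-1}\Z^d}m_j(I,t)\,v_I(t)v_I(t)^* .
\end{align*}
Both have norm $O(1)$, by Lemma \ref{lem:bounds}(i.) and (iii.). We pass from the self-consistent equation to the Gram matrix through
\[
W_j=\Big(1+\frac1s\sum_{i\le j}K_i+\frac1n\sum_{i>j}\Gamma(m_i)\Big)^{-1},\qquad0\le j\le n .
\]
The matrix $W_j$ has level $j$, and $W_0=W$. The errors will be measured by
\[
\Ec_j=\E\big|\sigma_j[W_j-W]\big|,\qquad\delta_j=\E\big|\sigma_{j-1}[W]-\sigma_j[W]\big| .
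\]
The functions $\sigma_j[W]$ are conditional expectations of the bounded function $\sigma_0[W]$ with respect to nested partitions. Their differences are therefore orthogonal, and
\begin{equation}\label{eq:martingale}
\sum_{j=1}^n\delta_j\ll\sqrt n .
\end{equation}

\begin{lemma}\label{lem:grid}
The norm $\|K_j-G_{E_j}\|_{(1)}$ is negligible, and $\|\Gamma_j^\sharp-\Gamma(m_j)\|_{(1)}\ll n^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lem:step}
For $1\le j\le n$,
\[
\E\big|\sigma_j[W_j-W_{j-1}]\big|+T^{-d}\big|\tr(W_j-W_{j-1})\big|\ll\frac1n\big(\Ec_{j-1}+\delta_j+n^{-1/2}\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:comparison} assuming Lemmas \ref{lem:grid} and \ref{lem:step}]
Since $W_{j-1}-W$ has level $j-1$, we have $\E|\sigma_j[W_{j-1}-W]|\le\Ec_{j-1}$. Lemma \ref{lem:step} therefore gives
\[
\Ec_j\le\big(1+O(1/n)\big)\Ec_{j-1}+O\big((\delta_j+n^{-1/2})/n\big),\qquad\Ec_0=0 .
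\]
By \eqref{eq:martingale}, $\Ec_j\ll n^{-1/2}$ for all $j$. Summing the trace estimate of Lemma \ref{lem:step} then yields $T^{-d}|\tr(W_n-W)|\ll n^{-1/2}$.

By \eqref{eq:overlap}, Lemma \ref{lem:bounds}(ii.) and Lemma \ref{lem:grid}, we have $\|G_S-\sum_jK_j\|_{(1)}\ll1/n$. By the resolvent identity, $1-W_n$ differs from $G_S(G_S+s)^{-1}$ by $O(1/n)$ in the same norm. It remains to apply \eqref{eq:traceW} with $z=-s$.
\end{proof}

\subsection{Discretization: Proof of Lemma \ref{lem:grid}}

Let $H'\ge H$ be a divisor of $T_i$. Call a pair $(\lambda,\lambda')\in X^2$ \emph{close} if $|\lambda-\lambda'|_\infty\le H'$ and $\lambda$ is at distance more than $H'$ from the boundary of its cube in $\Ic_i$. The two points of a close pair lie in the same cube of $\Ic_i$. By Lemma \ref{lem:bounds}(ii.),
\begin{equation}\label{eq:close}
\sum_{(\lambda,\lambda')\text{ close}}w_\lambda w_{\lambda'}\ll(TH')^d .
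\end{equation}

\begin{lemma}\label{lem:band}
Let $M\ge0$ satisfy $\|M\|\ll1$ and $M_{\lambda\lambda}\ll w_\lambda$. Then
\[
T^{-d}\sum_{(\lambda,\lambda')\text{ not close}}|M_{\lambda\lambda'}|^2\ll\frac{H'}{T_i}+\sup_{\tau\in[0,1/H')^d}\|D_\tau MD_\tau^*-M\|_{(1)} .
\]
If $M$ has level $j\ge i$, the supremum may be restricted to $\tau\in T_j^{-1}\Z^d$.
\end{lemma}

\begin{proof}
The row of $\lambda$ contributes at most $(M^2)_{\lambda\lambda}\ll w_\lambda$. By Lemma \ref{lem:bounds}(ii.), the rows within distance $H'$ of a boundary contribute $O(T^dH'/T_i)$ in total.

Any other pair that is not close has $|\lambda-\lambda'|_\infty>H'$. The mean of $e(\tau\cdot(\lambda-\lambda'))$ over $\tau\in[0,1/H')^d$ then has modulus at most $1/2$. So the mean of $|e(\tau\cdot(\lambda-\lambda'))-1|^2$ is at least $1$. If the two points lie in the same cube of $\Ic_j$, some coordinate of $\lambda-\lambda'$ is at distance more than $H'$ from $T_j\Z$. In that case the same bound holds for the mean over $\tau\in[0,1/H')^d\cap T_j^{-1}\Z^d$. Finally,
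\[
\sum_{\lambda,\lambda'}|M_{\lambda\lambda'}|^2\,|e(\tau\cdot(\lambda-\lambda'))-1|^2=\|D_\tau MD_\tau^*-M\|_2^2\ll\|D_\tau MD_\tau^*-M\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grid}]
All four matrices satisfy the hypotheses of Lemma \ref{lem:band}, and it is enough to prove the bounds in the norm $\|\cdot\|_{(2)}$.

For $M=G_{E_j}$, and for $M=K_j$ with $\tau\in T_j^{-1}\Z^d$, we have $\|D_\tau MD_\tau^*-M\|_{(1)}\ll|E_j\triangle(E_j+\tau)|$. Apply Lemma \ref{lem:band} with $i=j$, taking $H'$ large in terms of $E_j$, and then $T_j$ a large multiple of $H'$. The pairs that are not close contribute negligibly to both matrices. On a close pair, the entry of $K_j$ is a Riemann sum for that of $G_{E_j}$, with error $O(\sqrt{w_\lambda w_{\lambda'}}H'/T_j)$. By \eqref{eq:close}, these errors are negligible too.

For $M=\Gamma(m_j)$ and $M=\Gamma_j^\sharp$ take $i=0$ and $H'=H$, so that $H'/T_0=1/n$. By Lemma \ref{lem:variation}, the supremum in Lemma \ref{lem:band} is $O(1/L)$ for the first matrix. For the second, the integral in Lemma \ref{lem:variation} is replaced by a Riemann sum, which adds $O(T_0/T_j)$. On a close pair, the entries of the two matrices differ by $O(\sqrt{w_\lambda w_{\lambda'}}\,T_0/T_j)$. Hence $\|\Gamma_j^\sharp-\Gamma(m_j)\|_{(2)}^2\ll1/n$.
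\end{proof}

\subsection{One layer: Proof of Lemma \ref{lem:step}}

Fix $j$, and let $\ell=\ell_j$ and $\eps_c$ refer to the layer $E_j$. Sums over $c$ run over those $c\in\Z^d$ with $\ell c\in Q$. Call a map from $\R^d$ to a normed space \emph{tame} if its supremum norm and its Lipschitz constant are bounded in terms of $d$, $n$ and $T_{j-1}$ only.

\begin{lemma}\label{lem:equi}
Let $(F_h)_h:\R^d\to\ell^1$ be tame, and let $a_h\ne b_h$ be elements of $\Z^d$. Then the sums
\[
\ell^d\sum_h\sum_c\eps_{c+a_h}F_h(\ell c),\qquad\ell^d\sum_h\sum_c\eps_{c+a_h}\eps_{c+b_h}F_h(\ell c)
\]
are negligible.
\end{lemma}

\begin{proof}
Partition $Q$ into cubes of side $\omega$, and replace $(F_h)_h$ on each cube by one of its values there. By \eqref{eq:pseudo}, both sums are at most $\omega+\omega^{-d}\ell^{1/3}$ times a constant depending on $d$, $n$ and $T_{j-1}$. Take $\omega$ small and then $\ell$ small.
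\end{proof}

Define
\[
R=\big(W_j^{-1}-K_j/s\big)^{-1}=\big(W_{j-1}^{-1}-\Gamma(m_j)/n\big)^{-1}.
\]
This matrix has level $j-1$ and satisfies $0<R\le1$. By the resolvent identity,
\begin{equation}\label{eq:previous}
\|W_{j-1}-R\|\ll\frac1n,\qquad\Big\|W_{j-1}-R+\frac1nR\,\Gamma(m_j)R\Big\|\ll\frac1{n^2}.
\end{equation}

Let $\Uc=[0,\ell)^d\cap T_j^{-1}\Z^d$. For $I\in\Ic_j$, $\tau\in[0,\ell)^d$ and $h\in\Z^d$ with $|h|_\infty<L/\ell$, put
\[
k_{h,u}(y)=\big|v_I(y+\tau)^*R\,v_I(y+\ell h+u)\big|^2\quad(u\in\Uc),\qquad k_h(y)=\sum_{u\in\Uc}k_{h,u}(y).
\]

\begin{lemma}\label{lem:rows}
The map $y\mapsto(k_{h,u}(y))_{h,u}\in\ell^1$ is tame. Moreover, for all $y$,
\[
\sum_hk_h(y)\ll L^d,\qquad\sum_hk_h(y)^2\ll1 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounds}(i.)--(iii.), for every matrix $R'$ the vector with entries $v_I(\tau)^*R'v_I(\ell h+u)$ has $\ell^2$ norm $O(L^{d/2}\|R'\|)$. Taking $R'=D_y^*RD_y$ gives the first bound. Together with Lemma \ref{lem:bounds}(v.), it also gives tameness.

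By Lemma \ref{lem:U}, the union of any $L^d$ of the cells $y+\ell h+[0,\ell)^d$ lies in a translate of $S$. By Lemma \ref{lem:bounds}(i.)--(iii.), the sum of the $L^d$ largest numbers $k_h(y)$ is therefore $O(1)$. Each remaining $k_h(y)$ is then $O(L^{-d})$, and the second bound follows from the first.
\end{proof}

Write $K_j=VV^*$, where $V$ has the columns $v_I(t)$ with $I\in\Ic_j$ and $t\in E_j\cap T_j^{-1}\Z^d$. There are $T^d|E_j|\ll T^d/n$ columns. Put
\[
\Psi=V^*RV,\qquad\Psi^0=\operatorname{diag}\big(\sigma_j[W](I,t)\big)_{I,t}.
\]

\begin{lemma}\label{lem:diagonal}
One has $\|\Psi-\Psi^0\|_{(1)}\ll\frac1n(\Ec_{j-1}+\delta_j+n^{-1/2})$.
\end{lemma}

\begin{proof}
The entries of $\Psi$ joining different cubes $I$ vanish. We treat separately the entries joining different cells of $E_j$ and the blocks belonging to a single cell.

\smallskip
\emph{Different cells.} Fix $I$ and $\tau\in\Uc$. The squared moduli of these entries, in the rows $t=\ell c+\tau$, add up to at most
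\[
\sum_{h\ne0}\sum_c(\eps_c+p)(\eps_{c+h}+p)\,k_h(\ell c).
\]
By Lemmas \ref{lem:equi} and \ref{lem:rows}, this is $\ll\ell^{-d}(p^2L^{2d}+n^{-4})\ll\ell^{-d}n^{-2}$. There are $(\ell T)^d$ pairs $(I,\tau)$, so this part of $\Psi$ has Hilbert--Schmidt norm $O(T^{d/2}/n)$. Its size is $O(T^d/n)$, so its trace norm is $O(T^dn^{-3/2})$.

\smallskip
\emph{A single cell.} Let $\Psi_{I,c}$ be the block indexed by $t=\ell c+u$, $u\in\Uc$. For $a\in\C^\Uc$ put $f_a(x)=|I|^{-1/2}\sum_ua_ue(u\cdot x)$, so that $\int_I|f_a|^2=|a|^2$. The vector $\sum_ua_uv_I(\ell c+u)$ is the coordinatewise product of $f_a$ and $\chi_I(\ell c)$. Since $R$ has level $j-1$,
\[
a^*\Psi_{I,c}\,a=\sum_{I'\in\Ic_{j-1},\ I'\subseteq I}\big(f_a\chi_{I'}(\ell c)\big)^*R\,\big(f_a\chi_{I'}(\ell c)\big).
\]
The frequencies of $f_a$ are $O(\ell)$, so \eqref{eq:sobolev} applied to $\nabla f_a$ gives
\[
\sum_{I'}|I'|\sup_{x,x'\in I'}|f_a(x)-f_a(x')|^2\ll(\ell T_{j-1})^2|a|^2 .
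\]
Replace $f_a$ on $I'$ by its value at $x$, and average over $x\in I'$. Since $|\chi_{I'}|^2\ll|I'|$, we obtain
\[
a^*\Psi_{I,c}\,a=\int_I|f_a(x)|^2\sigma_{j-1}[R](x,\ell c)\,dx+O(\ell T_{j-1}|a|^2).
\]
The corresponding block $\Psi^0_{I,c}$ is within $O(\ell T_0)$ of the scalar $\sigma_j[W](I,\ell c)$.

For any function $\varphi$, the form $a\mapsto\int_I|f_a|^2\varphi$ is an integral of forms of rank one, and its matrix has trace norm at most $\ell^d\int_I|\varphi|$. Therefore
\[
\|\Psi_{I,c}-\Psi^0_{I,c}\|_1\le\ell^d\int_I\Big(\big|\sigma_{j-1}[R]-\sigma_j[W]\big|(x,\ell c)+O(\ell T_{j-1})\Big)dx .
\]
The difference of symbols is tame as a function of $t$. Sum over $I$ and over the cells of $E_j$, using Lemma \ref{lem:equi} and $pL^d=1/n$. Up to a negligible error, these blocks contribute at most
\[
\frac1n\,\E\big|\sigma_{j-1}[R]-\sigma_j[W]\big|\le\frac1n\big(O(1/n)+\Ec_{j-1}+\delta_j\big)
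\]
to $\|\Psi-\Psi^0\|_{(1)}$, by \eqref{eq:previous}.
\end{proof}

The last ingredient concerns the fluctuation of the layer about its mean, which is
\[
\Xi=\sum_{I\in\Ic_j}\sum_c\sum_{u\in\Uc}\eps_c\,m_j(I,\ell c+u)\,v_I(\ell c+u)v_I(\ell c+u)^* .
\]

\begin{lemma}\label{lem:fluctuation}
The quantity $T^{-d}\tr(R\,\Xi R)$ is negligible, and $\E|\sigma_j[R\,\Xi R]|\ll n^{-3/2}$.
\end{lemma}

\begin{proof}
The normalized trace is the mean, over $I$ and $u$, of $\ell^d\sum_c\eps_c\,(m_j\sigma_j[R^2])(I,\ell c+u)$. The function $m_j\sigma_j[R^2]$ is tame in $t$, so Lemma \ref{lem:equi} gives the first claim.

For the second, fix $I$ and $\tau\in[0,\ell)^d$, and put
\[
k_h'(y)=\sum_{u\in\Uc}m_j(I,y+\ell h+u)\,k_{h,u}(y),
\]
so that $0\le k_h'\le k_h$. Then
\[
\sigma_j[R\,\Xi R](I,\ell c+\tau)=\sum_h\eps_{c+h}\,k_h'(\ell c).
\]
Square this and average over $c$. By Lemma \ref{lem:rows}, the map $y\mapsto(k'_h(y)k'_{h'}(y))_{h,h'}\in\ell^1$ is tame. So the terms with $h\ne h'$ have a negligible sum, by Lemma \ref{lem:equi}. For $h=h'$ we use $\eps_{c+h}^2\le(1-2p)\eps_{c+h}+p$. By Lemmas \ref{lem:equi} and \ref{lem:rows}, these terms contribute $O(p)$ plus a negligible error. Averaging over $I$ and $\tau$, we get
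\[
\E\big|\sigma_j[R\,\Xi R]\big|^2\ll p+n^{-4}\ll n^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
By the Woodbury identity,
\[
W_j=\big(R^{-1}+VV^*/s\big)^{-1}=R-RV(s+\Psi)^{-1}V^*R .
\]
We have $\|V\|\ll1$ and $\Psi,\Psi^0\ge0$. So replacing $\Psi$ by $\Psi^0$ changes the right side by $O(\|\Psi-\Psi^0\|_{(1)})$ in the norm $\|\cdot\|_{(1)}$. By \eqref{eq:dyson}, $(s+\Psi^0)^{-1}$ is the diagonal matrix with entries $m_j(I,t)$. Since $p=1/(nL^d)$, it follows that
\[
V(s+\Psi^0)^{-1}V^*=\frac1n\Gamma_j^\sharp+\Xi .
\]
Combining this with \eqref{eq:previous} and Lemmas \ref{lem:grid} and \ref{lem:diagonal}, we find
\[
\|W_j-W_{j-1}+R\,\Xi R\|_{(1)}\ll\frac1n\big(\Ec_{j-1}+\delta_j+n^{-1/2}\big).
\]
The lemma now follows from Lemma \ref{lem:fluctuation} and Lemma \ref{lem:bounds}(iv.).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
Anderson, W.N. and Duffin, R.J.
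Series and parallel addition of matrices.
\emph{J. Math. Anal. Appl.} 26 (1969), 576--594.

\bibitem{BSU}
Bartel, F., Sch\"afer, M. and Ullrich, T.
Constructive subsampling of finite frames with applications in optimal function recovery.
\emph{Appl. Comput. Harmon. Anal.} 65 (2023), 209--248.

\bibitem{BSS}
Batson, J., Spielman, D.A. and Srivastava, N.
Twice-Ramanujan sparsifiers.
\emph{SIAM J. Comput.} 41 (2012), no. 6, 1704--1721.

\bibitem{BvV}
Bownik, M. and van Velthoven, J.T.
On exponential frames near the critical density.
\emph{Adv. Math.} 467 (2025).

\bibitem{Gallagher}
Gallagher, P.X.
The large sieve.
\emph{Mathematika} 14 (1967), 14--20.

\bibitem{HLN}
Hachem, W., Loubaton, P. and Najim, J.
Deterministic equivalents for certain functionals of large random matrices.
\emph{Ann. Appl. Probab.} 17 (2007), no. 3, 875--930.

\bibitem{Huang}
Huang, X.
A linear programming characterization of the density--stability trade-off for exponential frames.
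\emph{arXiv preprint} arXiv:2612.22017 (2026).

\bibitem{KNO}
Kozma, G., Nitzan, S. and Olevskii, A.
A set with no Riesz basis of exponentials.
\emph{Rev. Mat. Iberoam.} 39 (2023), no. 6, 2007--2016.

\bibitem{Landau}
Landau, H.J.
Necessary density conditions for sampling and interpolation of certain entire functions.
\emph{Acta Math.} 117 (1967), 37--52.

\bibitem{MP}
Marchenko, V.A. and Pastur, L.A.
Distribution of eigenvalues for some sets of random matrices.
\emph{Math. USSR-Sb.} 1 (1967), 457--483.

\bibitem{NOU}
Nitzan, S., Olevskii, A. and Ulanovskii, A.
Exponential frames on unbounded sets.
\emph{Proc. Amer. Math. Soc.} 144 (2016), no. 1, 109--118.

\bibitem{OC}
Ortega-Cerd\`a, J.
There are no Riesz bases of exponentials in balls and triangles.
\emph{arXiv preprint} arXiv:2609.18426 (2026).

\bibitem{ST}
Srivastava, N. and Trevisan, L.
An Alon--Boppana type bound for weighted graphs and lowerbounds for spectral sparsification.
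In: Proceedings of the 29th ACM--SIAM Symposium on Discrete Algorithms (2018), 1306--1315.

\bibitem{WCDS}
Wagner, S., Couillet, R., Debbah, M. and Slock, D.T.M.
Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback.
\emph{IEEE Trans. Inform. Theory} 58 (2012), no. 7, 4509--4537.

\bibitem{Wan}
Wan, Z.
Sets with no Riesz bases of exponentials.
\emph{arXiv preprint} arXiv:2609.16674 (2026).

\end{thebibliography}

\end{document}
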